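\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\HH}{\mathbf H}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spr}{sp}

\begin{document}
\title[Cuts and the one-step ratio limit]{Cuts and the one-step ratio limit for planar self-avoiding walk}
\author{Claude}
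\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n$ be the number of $n$-step self-avoiding walks on the square lattice and $\mu$ the connective constant. Kesten proved in 1963 that $c_{n+2}/c_n\to\mu^2$, and it is still unknown whether $c_{n+1}/c_n\to\mu$. We do not settle this question in full. We prove that the one-step limit follows from either of two a priori estimates on the position of the horizontal cuts of the walk. These estimates involve no parity and are only needed up to constants. We also prove, with no assumption, that a uniform walk crosses some horizontal line exactly once with probability at least $c/\log n$.

The proofs use an entropy inequality which unfolds a walk without loss, and a Kakeya type estimate showing that two lattice paths can seldom touch without meeting.
\end{abstract}

\maketitle

\begin{key} Self-avoiding walk, Ratio limit theorem, Bridges, Renewal, Entropy, Minkowski sum.
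\end{key}
\begin{ams} 82B41, 60K35, 05A16, 42B25.
\end{ams}

\tableofcontents

\section{Introduction \& Main results}

This paper is about the possible oscillation, between even and odd lengths, of the number of planar self-avoiding walks. On a bipartite lattice, changing the parity of the length moves one end of the walk with respect to the other, and any near self-contact may block this move. We show how to control these contacts. We first introduce the model and then state the results.

\subsection{Self-avoiding walks and their cuts}
A \emph{path} is a nearest-neighbour sequence $\omega=(\omega_0,\dots,\omega_n)$ in $\Z^2$, started from the origin unless otherwise stated. We write $|\omega|=n$, $\omega_t=(x_t,y_t)$ and $\omega[s,t]=(\omega_s,\dots,\omega_t)$. A \emph{walk} is a path with distinct vertices. Let $\WW_n$ be the set of $n$-step walks, $c_n$ its cardinality, $\P_n$ the uniform law on $\WW_n$ and $\mu=\lim c_n^{1/n}$.

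A \emph{cut} of a path is an edge which is the only one to cross some line $\{y=z\}$, $z\in\frac12+\Z$. We call $z$ its \emph{level}. We set $\hgt(\omega)=\max y_t-\min y_t$. If $\omega$ has a cut, $\spr(\omega)$ denotes one plus the difference between the highest and lowest levels of its cuts, so $1\le\spr\le\hgt$. Let
\[
\Lambda_n=\E_n\Big[\Big(1+\log\frac{\hgt}{\spr}\Big)\mathbf 1_{\{\text{there is a cut}\}}\Big].
\]

Let $T$ be the last time at which $y_t$ is maximal. The two \emph{halves} of $\omega$ are its \emph{head} $\omega[0,T]$ and its \emph{tail} $\omega[T,n]$. The \emph{depth} of a point $(x,y)$ is $y_T-y$. Each half, seen as a path on its own, may have cuts. The depth of such a cut is the depth of its upper endpoint. We write $d(\omega)$ for the largest depth of a cut of the head or of the tail, with $d=-1$ if there is none.

\subsection{Main results}
The first result needs no assumption and is proved in Section~\ref{sec:cut}.

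\begin{theorem*}
There exists $c>0$ such that for every $n\ge2$,
\[
\Lambda_n\ge c\qquad\text{and}\qquad \P_n(\text{there is a cut})\ge c/\log n .
\]
\end{theorem*}

The second one concerns the ratio and is proved in Section~\ref{sec:end}.

\begin{theorem*}
$(i)$ If $\sup_n\Lambda_n<\infty$, then $c_{n+1}/c_n\to\mu$.

\noindent$(ii)$ There is an absolute constant $C$ such that for every positive sequence $(D_n)$ with $D_{n+1}/D_n\to1$,
\[
\limsup_{n\to\infty}\Big|\frac{c_{n+1}}{c_n}-\mu\Big|\le C\lim_{Q\to\infty}\limsup_{n\to\infty}\P_n\big(d\notin[D_n/Q,\,QD_n]\big).
\]
\end{theorem*}

Thus the ratio converges as soon as $d$ has an order of magnitude, whatever it is. Both $\hgt$ and $d$ are expected to be of order $n^{3/4}$, and so is $\spr$ when there is a cut; see \cite{LSW,AD} for the conjectured scaling limit and its cuts. We have not been able to prove that $\Lambda_n$ is bounded, nor that the right hand side of $(ii)$ vanishes, so the ratio limit itself remains conditional. Our estimates hold unconditionally on each dyadic range of values of $d$. The assumptions serve only to sum over these ranges, of which there are $O(\log n)$.

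\subsection{Sums of two lattice paths}
The geometric input is deterministic. For finite sets $A,B\subset\Z^2$, $v\in\Z^2$ and an integer $g\ge0$, let
\[
N_g(v)=\#\{(p,q)\in A\times B:\ \|p-q-v\|_1\le g\}.
\]
Then $N_0(v)=0$ means that $B+v$ avoids $A$. In Section~\ref{sec:sum} we show that a translation for which two long walks come close without meeting is rare, unless they come close very many times.

\begin{theorem*}
Let $\eps>0$, $g_0\ge1$ and $M:\N\to\N$. There exist integers $g_*,n_0,s_0$ such that for any two walks $A$ and $B$ with at least $n_0$ steps and arbitrary starting points, the set
\begin{equation}\label{eq:X}
X=\{v:\ N_0(v)=0<N_{g_0}(v),\quad N_g(v)\le M(g)\text{ for }1\le g\le g_*\}
\end{equation}
has at most $\eps s_0^2$ points in every square of side $s_0$.
\end{theorem*}

Some bound on $N_g$ is necessary, as shown by a long needle sliding between the teeth of a comb.

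\subsection{Connection with earlier works and discussion}
Kesten \cite{Kesten} deduced from his pattern theorem that
\begin{equation}\label{eq:two}
c_{n+2}/c_n\longrightarrow\mu^2 .
\end{equation}
The one-step limit holds in dimensions five and more by the work of Hara and Slade \cite{HS}. In dimensions two to four it is open, as recalled recently by Madras and Peters \cite{MP}. O'Brien \cite{OB} proved that $c_{n+1}\ge c_n$. We refer to \cite{MS} for background.

A \emph{bridge} is a walk with $n\ge1$ and $y_0<y_t\le y_n$ for $t\ge1$. It is \emph{irreducible} if its first edge is its only cut. Kesten also proved that
\begin{equation}\label{eq:kesten}
\sum_{\beta\text{ irreducible}}\mu^{-|\beta|}=1 .
\end{equation}
The closest result to ours is due to Lawler, Schramm and Werner \cite[Appendix]{LSW}. They combined \eqref{eq:kesten} with a two-step limit to obtain the one-step limit for \emph{half-plane} walks, those with $y_t>0$ for $t\ge1$. They also proved that the uniform half-plane walk converges weakly to the concatenation of i.i.d.\ irreducible bridges with law \eqref{eq:kesten}. Our last step follows their argument. In a half-plane a bridge can always be inserted at the start. In the plane there is no such place, and we insert it at the deepest cut of one half. The work is to show that the other half is almost never in the way.

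Unfolding at the highest point goes back to Hammersley and Welsh \cite{HW}, and multi-valued maps are used as in \cite{DH,DGHM}. Zigzags appear in \cite{DH}. Lu \cite{Lu} uses planarity and two successive folds of a bridge to improve the Hammersley--Welsh bound, and the squares of Section~\ref{sec:fold} are double folds of this kind. What we add there is the entropy argument, which removes the multiplicity of the unfolding.

Sums of non-collinear planar continua have non-empty interior \cite{BJJ,Wu}, whereas we need to bound the size of the boundary. Our estimate in Appendix~\ref{app:convex} uses the $L^2$ method of C\'ordoba \cite{Cordoba}.

\subsection{Organization of the paper}
Section~\ref{sec:sum} deals with sums of paths (Theorem~\ref{thm:sum}). In Section~\ref{sec:fold} we count paths whose halves avoid each other only near the top (Theorem~\ref{thm:fold}). These two sections are independent. Section~\ref{sec:ratio} combines them and proves the main results (Theorems~\ref{thm:cut} and~\ref{thm:ratio}). The appendices contain the estimate on convex sets and two planar lemmas. The letters $c$ and $C$ denote positive absolute constants which may change from line to line, and $|E|$ is the area or the cardinality of a set $E$.

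\section{Sums of two lattice paths}\label{sec:sum}

\begin{theorem}\label{thm:sum}
Given $\eps$, $g_0$ and $M$, there exist $g_*,n_0,s_0$ such that, for any walks $A,B$ with at least $n_0$ steps, the set \eqref{eq:X} has at most $\eps s_0^2$ points in every square of side $s_0$.
\end{theorem}

Let $X'$ be the part of $X$ in a given square, assumed non-empty, and set
\[
\Omega_g=\{z\in\R^2:\ \operatorname{dist}(z,X')>g\}
\]
for the Euclidean distance. For each $v\in X'$ there is a point $w=p-q$, with $(p,q)\in A\times B$, such that $\|w-v\|_1\le g_0$. Let $S$ be the set of points $w$ so obtained, so that $|X'|\le5g_0^2|S|$. Fix one pair $(p,q)$ for each $w\in S$.

Let $\alpha$ and $\beta$ follow $A-p$ and $q-B$ from $0$ to a vertex of largest norm, and view them as polygonal curves. Two lattice curves which meet share a vertex. Hence
\begin{equation}\label{eq:free}
(w+\alpha+\beta)\cap X'=\varnothing .
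\end{equation}
Let $\alpha_j$ and $\beta_j$ be these curves stopped at their first vertex of norm at least $2^j$. They exist for all the indices $j\ge 1$ used below, provided $n_0$ is large. Let $K_j=K_j(w)$ be the convex hull of $\pm\alpha_j$, $\pm\beta_j$ and the unit disc.

\begin{lemma}\label{lem:rich}
There are absolute constants $c,C_1>0$ such that, if $g\ge1$, $5g\le g_*$ and $2^j\ge C_1M(5g)$, then
\[
|\Omega_g\cap(w+4K_j)|\ge c|K_j| .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum of $|\det(p',q')|$ over the vertices $p'$ of $\alpha_j$ and $q'$ of $\beta_j$. Each of the two curves lies within $\Delta2^{-j}$ of the line spanned by the endpoint of the other. So both lie within $3\Delta2^{-j}$ of a single line, and
\[
|K_j|\le C(\Delta+2^j).
\]

We claim that there is a set $E\subset w+2K_j$ with $|E|\ge c|K_j|$ which has one of the following properties:
\begin{itemize}
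\item $E\subset\Omega_g$;
\item $E$ lies within $g$ of $w+\alpha_j+q_0$, for some vertex $q_0$ of $\beta_j$;
\item the same holds with $\alpha_j$ and $\beta_j$ exchanged.
\end{itemize}
If $\Delta\le2^j$, take the unit neighbourhood of $w+\alpha_j$. Otherwise let $\alpha(s),\beta(t)$ achieve $\Delta$. Let $\Gamma$ be the image of the boundary of $[0,s]\times[0,t]$ under $(s',t')\mapsto w+\alpha(s')+\beta(t')$. The signed area of this closed curve is $\pm\Delta$. When we add its translates by the lattice $\Z\alpha(s)+\Z\beta(t)$, opposite sides cancel. The sum of the winding numbers of these translates is therefore a.e.\ constant, and integrating over a fundamental domain shows that it equals $\pm1$.

It follows that the set $W$ where $\Gamma$ has non-zero winding number has area at least $\Delta$. Moreover $W$ and $\Gamma$ are contained in $w+\alpha_j+\beta_j$. By \eqref{eq:free}, the winding number vanishes on $X'$, so every point of $W\setminus\Omega_g$ is within $g$ of one of the four sides of $\Gamma$. This gives $E\subset W$ with $|E|\ge\Delta/5$ and proves the claim.

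In the first case we are done, and the other two are symmetric. In the second case, consider the translates
\[
E_{q'}=E+q'-q_0\subset w+4K_j,
\]
where $q'$ runs over the vertices of $\beta_j$. There are at least $2^j$ of them. Let $z\notin\Omega_g$ and choose $v\in X'$ within $g$ of $z$. If $z\in E_{q'}$, some vertex $p'$ of $\alpha_j$ satisfies $\|w+p'+q'-v\|_1\le5g$. So $z$ belongs to at most $N_{5g}(v)\le M(5g)$ translates, and
\[
\sum_{q'}|E_{q'}\setminus\Omega_g|\le16\,M(5g)\,|K_j| .
\]
If $C_1$ is large, one translate has half of its area in $\Omega_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Set $g_1=1$. Given $g_i$, let $j_i\ge1$ be the least integer with $2^{j_i}\ge C_1M(5g_i)$, and set $g_{i+1}=g_i+g_0+2^{2j_i+3}$. Fix $k\ge1$, take $g_*=5g_k$ and $s_0=g_{k+1}$, and take $n_0$ large enough for the indices $j\le2\max_{i\le k}j_i$. For $i\le k$, the function
\[
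F=\sum_{w\in S}\ \sum_{j_i<j\le2j_i}\frac{\mathbf 1_{w+4K_j(w)}}{|4K_j(w)|}
\]
vanishes on $\Omega_{g_{i+1}}$. Lemma~\ref{lem:rich}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:convex} give
\[
c\,j_i|S|\le\int_{\Omega_{g_i}\setminus\Omega_{g_{i+1}}}F\le Cj_i\,|S|^{1/2}\,|\Omega_{g_i}\setminus\Omega_{g_{i+1}}|^{1/2}.
\]
So each of the $k$ sets $\Omega_{g_i}\setminus\Omega_{g_{i+1}}$ has area at least $c|S|$. These sets are disjoint and lie in a square of side $3s_0$. Hence $|X'|\le Cg_0^2s_0^2/k$, and it remains to choose $k$ large.
\end{proof}

\section{From folded paths to walks with a cut}\label{sec:fold}

For a walk $\omega$, let $L$ and $R$ be the last times at which $x_t$ is minimal and maximal. Let $\TT$ be the set of walks, of any length, such that
\[
L<T<R .
\]
For $D\in\{1,2,4,\dots\}$, let $\NN_n(D)$ be the set of paths $\pi$ of length $n$ for which there exist $\omega\in\TT$ and a time $j\ge T=T(\omega)$ such that:
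\begin{itemize}
\item[(N1)] $\pi[0,j]=\omega[0,j]$, and after time $j$ both paths stay at depth larger than $2D$;
\item[(N2)] the tail $\pi[T,n]$ is self-avoiding;
\item[(N3)] the tail of $\pi$ has a cut of depth at least $2D$, and neither half of $\pi$ has a cut of depth larger than $16D$.
\end{itemize}
We call $(\omega,j)$ a \emph{witness} of $\pi$. The two halves of $\pi$ may meet below depth $2D$.

\begin{theorem}\label{thm:fold}
For all $n$ and $D$,
\[
|\NN_n(D)|\le C\,\#\{\sigma\in\WW_n:\ \sigma\text{ has a cut},\ \spr(\sigma)\le34D,\ \hgt(\sigma)\ge D\}.
\]
In particular, $|\NN_n(D)|\le Cc_n$ and $\sum_D|\NN_n(D)|\le C\Lambda_nc_n$.
\end{theorem}

\subsection{Squares}
Fix $n$, $D$ and one witness for each $\pi\in\NN_n(D)$. Let $e\in D\Z$ be defined by
\begin{equation}\label{eq:e}
e+D\le y_T(\pi)-y_n(\pi)<e+2D .
\end{equation}
Let $t_*$ be the last time at which $y_t(\pi)=y_n(\pi)+e$. This height has depth in $[D,2D)$, so $T<t_*\le j$. The \emph{label} of $\pi$ is $(e,\ell,r)$, where $\ell=L(\omega)$ and $r=\min(R(\omega),t_*)$. Let $\UU$ be the set of paths with a given label, assumed non-empty.

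Let $\Phi_t$ be the involution which exchanges up and down steps after time $t$. These maps commute and preserve abscissas. A \emph{square} is a triple $(\sigma,a,b)$, with $\sigma\in\WW_n$ and $\ell<a\le b<r$, such that, in the coordinates of $\sigma$,
\begin{itemize}
\item[(S1)] $y_t\le y_a$ for $t<a$, and $\Phi_a\sigma\in\UU$;
\item[(S2)] $y_t>y_b$ for $t>b$, $y_n-y_b\ge e+D$, and $\Phi_b\sigma\in\UU$.
\end{itemize}
Each $\pi\in\UU$ gives the \emph{degenerate} square $(\Phi_T\pi,T,T)$.

For a square, let $y^+$ and $y^-$ be the maximal and minimal heights of $\sigma[a,b]$. Then \eqref{eq:e} for $\Phi_a\sigma$ and for $\Phi_b\sigma$ gives
\[
y_n-y^-<e+2D,\qquad (y^+-y_b)+(y_n-y_b)<e+2D .
\]
Since $y_n-y_b\ge e+D$, we obtain
\begin{equation}\label{eq:range}
y_b-y^-<D,\qquad y^+-y_b<D .
\end{equation}
So the times in $[a,b]$ have depth less than $2D$, both in $\Phi_a\sigma$ and in $\Phi_b\sigma$.

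\begin{lemma}\label{lem:flip}
If $(\sigma,a,b)$ is a square, so is $(\Phi_a\Phi_b\sigma,a,b)$.
\end{lemma}

\begin{proof}
Only the steps between times $a$ and $b$ change, so (S1) and (S2) are preserved. We must check self-avoidance. Let $\alpha$ be the mirror image of $\sigma[0,a-1]$ in the line $\{y=y_a\}$, and $\gamma$ that of $\sigma[b+1,n]$ in $\{y=y_b\}$. Up to a reflection, $\Phi_a\Phi_b\sigma$ consists of $\alpha$, $\sigma[a,b]$ and $\gamma$. Each of these is self-avoiding.

By \eqref{eq:range} and (N1) for $\Phi_b\sigma$, the path $\gamma$ avoids $\sigma[a,b]$. The same argument for $\Phi_a\sigma$ shows that $\alpha$ avoids $\sigma[a,b]$.

A common vertex of $\alpha$ and $\gamma$ would have height in $[y_a,y_b]$. Let $\omega$ be the witness of $\Phi_b\sigma$, and let $\omega'$ be the mirror image in $\{y=y_a\}$ of the witness of $\Phi_a\sigma$. Both coincide with $\sigma$ on $[a,b]$. By (N1) and \eqref{eq:range}, they satisfy the assumptions of Lemma~\ref{lem:side}. The common vertex would be visited by $\omega$ after time $b$ and by $\omega'$ before time $a$, which that lemma forbids.
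\end{proof}

\subsection{An entropy inequality}

\begin{lemma}\label{lem:entropy}
Let $\mathcal S$ be the set of walks $\sigma$ which appear in some square. Then $|\UU|\le|\mathcal S|$.
\end{lemma}

\begin{proof}
Consider the laws of a random square $(\sigma,a,b)$ for which the average of the laws of $\Phi_a\sigma$ and $\Phi_b\sigma$ is uniform on $\UU$. They form a compact convex set, which is non-empty thanks to the degenerate squares. Among the laws which maximize $\E[b-a]$, take the one with maximal entropy. It is unique by strict concavity, hence invariant under the involution of Lemma~\ref{lem:flip}. This involution exchanges $\Phi_a\sigma$ and $\Phi_b\sigma$. Therefore $\pi=\Phi_b\sigma$ is uniform on $\UU$, and $(\pi,a)$ has the same law as $(\Phi_a\sigma,a)$. Writing $\HH$ for Shannon entropy, we get
\begin{equation}\label{eq:H}
\HH(\pi,a)=\HH(\sigma,a),\qquad\HH(\pi,b)=\HH(\sigma,b),\qquad\HH(\pi,a,b)=\HH(\sigma,a,b).
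\end{equation}

Suppose that two squares $(\sigma,a_1,b_1)$ and $(\sigma,a_2,b_2)$ in the support satisfy $b_1<a_2$. Remove a small mass $\delta$ from each. Add mass $\delta$ to $(\sigma,a_1,b_2)$, which is a square because (S1) and (S2) are separate conditions. Add mass $\delta/2$ to each of the degenerate squares of $\Phi_{b_1}\sigma$ and $\Phi_{a_2}\sigma$. The constraint is preserved and $\E[b-a]$ increases by $\delta(a_2-b_1)$, a contradiction.

Thus, given $\sigma$, every possible value of $a$ is at most every possible value of $b$. We may then resample $a$ and $b$ independently given $\sigma$. This produces squares and changes neither the constraint nor $\E[b-a]$. By maximality of the entropy, $a$ and $b$ were already independent given $\sigma$. Using \eqref{eq:H},
\begin{align*}
\HH(\sigma)&=\HH(\sigma,a)+\HH(\sigma,b)-\HH(\sigma,a,b)\\
&=\HH(\pi,a)+\HH(\pi,b)-\HH(\pi,a,b)\ \ge\ \HH(\pi).
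\end{align*}
Since $\HH(\sigma)\le\log|\mathcal S|$ and $\HH(\pi)=\log|\UU|$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fold}}
Let $(\sigma,a,b)$ be a square and $\pi=\Phi_b\sigma$. The time $T$ of $\pi$ lies in $[a,b]$, and the maximal height of $\pi$ is $y^+$.

By (N3) and \eqref{eq:range}, the tail of $\pi$ has a cut after time $b$ whose level in $\sigma$ exceeds both $y^+$ and $y_b+D$. This edge is a cut of $\sigma$, and $\hgt(\sigma)\ge D$. Next, a cut of $\sigma$ below $y^-$ is a cut of the head of $\pi$. A cut of $\sigma$ above $y^++2D$ comes from a cut of the tail of $\pi$. By (N3), all the cuts of $\sigma$ are within $16D+\frac12$ of height $y^+$. Hence $\spr(\sigma)\le34D$.

It remains to see that a given $\sigma$ belongs to $\mathcal S$ for a bounded number of labels. The height $y_b$ is within $18D$ of the lowest cut of $\sigma$, and $e+D\le y_n-y_b<e+2D$. This leaves at most $40$ values of $e$. Given $e$, the time $t_*$ is larger than $b$ and is the last time at which $\sigma$ has height $y_n-e$. On $[0,t_*]$, the walk $\sigma$ has the same abscissas as the witness of $\pi$. So $\ell$ is the last time at which $x_t$ is minimal on $[0,t_*]$, while $r$ is either $t_*$ or the last time at which $x_t$ is maximal on $[0,t_*]$. Summing Lemma~\ref{lem:entropy} over the labels ends the proof. \qed

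\begin{remark}\label{rem:reverse}
Reversing time and changing $x$ into $-x$ exchanges head and tail. It maps $\TT$ onto the analogous set in which $L,T,R$ are \emph{first} times. Theorem~\ref{thm:fold} holds with this convention too. The only changes are to put the strict inequality in (S1) instead of (S2), and to recover $\ell$ and $r$ from first extremal times.
\end{remark}

\section{Cuts and ratios of self-avoiding walks}\label{sec:ratio}

For $\omega\in\TT$, the first edge of the tail is a cut of the tail, so $d\ge0$. The \emph{active} half is the one which has a cut of depth $d$; we choose the tail in case of a tie. The \emph{joint} is the upper endpoint of this cut. The \emph{body} is the part of the active half between the joint and the end of the walk. Its only cut is the edge at the joint.

\subsection{The probability of a cut}\label{sec:cut}
Let $t_n=|\TT\cap\WW_n|$.

\begin{lemma}\label{lem:quarter}
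We have $t_n/c_n\to1/4$.
\end{lemma}

\begin{proof}
Let $T'$ be the last time at which $y_t$ is minimal. Two of the times $T,T',L,R$ can coincide only if the walk ends at a corner of its bounding rectangle. After time reversal, a lattice symmetry and the addition of a first step, such a walk becomes a half-plane walk with $x_t\ge0$ for all $t$. Under the limit law of \cite{LSW}, the abscissas of the renewal points form a non-degenerate symmetric random walk, which a.s.\ takes negative values. So there are $o(c_n)$ such walks.

For any other walk, the part between $T$ and $T'$ and the part between $L$ and $R$ cross the bounding rectangle in the two directions, so they share a vertex. By self-avoidance, the two time intervals intersect. Therefore exactly two of the four times lie inside the other interval. In other words, the walk belongs to exactly two of the eight images of $\TT$ under lattice symmetries, and $8t_n=2c_n+o(c_n)$.
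\end{proof}

\begin{theorem}\label{thm:cut}
For $n\ge2$, we have $\Lambda_n\ge c$ and $\P_n(\text{there is a cut})\ge c/\log n$.
\end{theorem}

\begin{proof}
Let $\omega\in\TT\cap\WW_n$. If $4D\le d<8D$ and the tail is active, then $\omega\in\NN_n(D)$, with $\omega$ as its own witness. An active head is covered by Remark~\ref{rem:reverse}. If $d<4$, then $\Phi_T\omega$ is a walk in which the step after time $T$ is one of the first five cuts, so this map is at most five-to-one. Theorem~\ref{thm:fold} now gives $t_n\le C\Lambda_nc_n$. We conclude by Lemma~\ref{lem:quarter} and the bound $\Lambda_n\le(1+\log n)\P_n(\text{there is a cut})$.
\end{proof}

\subsection{Averaging over the length}\label{sec:avg}
Let $u_n=c_n\mu^{-n}$. Fix a sequence $n_i\to\infty$ along which $u_{n_i+1}/u_{n_i}$ has a limit $\theta$. Since $c_{n+1}\le4c_n$, \eqref{eq:two} shows that $\mu/4\le\theta\le4/\mu$. Choose integers $J_i\to\infty$ so slowly that, uniformly for $|n-n_i|\le2J_i$, the ratio $u_n/u_{n_i}$ tends to $1$ when $n-n_i$ is even and to $\theta$ when it is odd. If a sequence $(D_n)$ is given, we also require that $D_n/D_{n_i}\to1$ on this range. For a set $\mathcal A$ of paths, let
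\[
m_i(\mathcal A)=\frac1{J_iu_{n_i}}\sum_{\pi\in\mathcal A:\ ||\pi|-n_i|\le J_i}\mu^{-|\pi|},
\]
and define $m_i^+$ in the same way with the range $||\pi|-n_i|\le2J_i$. The $m_i^+$-mass of the set of all walks is at most $C$ for large $i$.

\begin{lemma}\label{lem:shallow}
For every $s$, $m_i(\omega\in\TT:\ d\le s)\to0$.
\end{lemma}

\begin{proof}
Insert a bridge $\beta$ into $\Phi_T\omega$ at time $T$. The result is a walk whose cuts are those of the head, of $\beta$ and of the tail. Each half has at most $s+1$ cuts, so the map is at most $(s+2)^2$-to-one. For any finite set of bridges, we deduce that
\[
\limsup_i m_i(\omega\in\TT:\ d\le s)\sum_\beta\mu^{-|\beta|}\le C(s+2)^2 .
\]
By \eqref{eq:kesten}, the sum over all bridges is infinite.
\end{proof}

Choose $\delta_i\to\infty$ such that $m_i(\omega\in\TT:\ d<\delta_i)\to0$. We treat two cases together.
\begin{itemize}
\item[$(i)$] If $\sup\Lambda_n<\infty$, let $\VV_i=\{\omega\in\TT:\ d\ge\delta_i\}$.
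\item[$(ii)$] If $(D_n)$ and $Q\ge1$ are given, let $\VV_i$ be the set of $\omega\in\TT$ such that $d\ge\delta_i$ and $D_{n_i}/(2Q)\le d\le2QD_{n_i}$.
\end{itemize}
Let $\NN^{(i)}$ be the union of the sets $\NN_n(D)$ over all $n$ and all $D$ such that $4D\le d(\omega)<8D$ for some $\omega\in\VV_i$. In both cases, Theorem~\ref{thm:fold} provides $C_*<\infty$ such that for large $i$,
\begin{equation}\label{eq:finite}
m_i^+(\NN^{(i)})\le C_* .
\end{equation}
This is the only place where the bound on $\Lambda_n$ or the restriction on $d$ is used.

\subsection{Near contacts are rare}
For $g_0\ge1$, say that $\omega\in\TT$ is \emph{$g_0$-blocked} if one of the following holds:
\begin{itemize}
\item the body is within $\ell^1$-distance $g_0$ of the inactive half;
\item the minimal abscissas of the body and of the inactive half differ by at most $g_0$;
\item their maximal abscissas differ by at most $g_0$.
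\end{itemize}

\begin{proposition}\label{prop:blocked}
For every $g_0$, $m_i(\omega\in\VV_i:\ \omega\text{ is $g_0$-blocked})\to0$.
\end{proposition}

By Remark~\ref{rem:reverse}, it is enough to treat walks whose tail is active, and we restrict $\VV_i$ to them in this subsection. Let $N_g(\omega)$ be the number of pairs formed by a vertex of the head and a vertex of the body at $\ell^1$-distance at most $g$.

\begin{lemma}\label{lem:bump}
For each $g\ge1$ and $\eps>0$, there is $M$ such that
\[
\limsup_i m_i(\omega\in\VV_i:\ N_g(\omega)>M)\le\eps .
\]
\end{lemma}

\begin{proof}
If $N_g(\omega)>M$, there are at least $cM/g^2-Cg^2$ vertices $z$ of the head which are within distance $g$ of the body and further than $20g$ from both of its endpoints. Fix one of them.

We deform the body, viewed as a walk on its own, until it first meets the head. At each stage, take a shortest lattice path from $z$ to the body, and apply Lemma~\ref{lem:move} at its last vertex outside the body. This vertex has a neighbour outside the body: the preceding vertex of the path, or a neighbour of $z$ in the head. The distance to $z$ decreases each time. After at most $g$ moves, all within distance $g+2$ of $z$, we obtain a walk $\eta$ which meets the head.

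Let $\pi$ consist of $\omega$ up to the joint, then $5g$ down steps, then the steps of $\eta$. Its tail is self-avoiding, and the first added step is a cut of this tail. The moves create no new cut, so the tail has no cut deeper than $d+5g$. For large $i$ we thus have $\pi\in\NN^{(i)}$, with witness $\omega$.

Given $\pi$, there are at most $5g+1$ choices for the position of the added steps. Removing them restores $\eta$, which meets the head only within distance $g+2$ of $z$. So the number of pairs $(\omega,z)$ giving $\pi$ is bounded in terms of $g$. Since $|\pi|-|\omega|\le7g$, \eqref{eq:finite} bounds the mass in the statement by $C(g)C_*/M$ for large $M$.
\end{proof}

For a bridge $\beta$, let $I_\beta\omega$ be the path obtained by inserting $\beta$, reflected so as to point downwards, at the joint of $\omega$. The active half remains self-avoiding and active, and the body is translated. If $\beta$ is irreducible, it can be read between the two deepest cuts of the active half. So $I_\beta\omega$ determines both $\beta$ and $\omega$.

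\begin{proof}[Proof of Proposition~\ref{prop:blocked}]
Fix $\eps>0$. Let $M(g)$ be given by Lemma~\ref{lem:bump} with $2^{-g}\eps$ in place of $\eps$, and let $g_*,n_0,s_0$ be given by Theorem~\ref{thm:sum}. Let $\CC$ be the set of $g_0$-blocked walks of $\VV_i$ such that $N_g\le M(g)$ for $1\le g\le g_*$. The other blocked walks have mass at most $\eps+o(1)$.

Let $\beta_1,\beta_2,\dots$ be i.i.d.\ with law \eqref{eq:kesten}, and set $\omega^k=I_{\beta_k}\cdots I_{\beta_1}\omega$. We claim that for $k_0$ large, uniformly in $i$ and in $\omega\in\CC$,
\begin{equation}\label{eq:returns}
\E\,\#\{1\le k\le k_0:\ \omega^k\in\CC\}\le2\eps k_0 .
\end{equation}

The body of $\omega^k$ is that of $\omega$ translated by a random walk $S_k$. In compass notation, the bridges N, NE and NNESEN are irreducible, and the differences of their displacements generate $\Z^2$. Hence, for each $v$, the total variation distance between $S_k$ and $S_k+v$ tends to $0$; see \cite{Lindvall}. The two conditions on abscissas confine $S_k$ to two vertical strips of width $2g_0+1$, so they have probability $o(1)$. There remains the first condition.

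Suppose that the body has at least $n_0$ steps. If the head has fewer than $n_0$ steps, it cannot come within $g_0$ of the body of $\omega^k$ once $k>n_0+g_0$. Otherwise, $\omega^k\in\CC$ and the first condition force $S_k$ to lie in the set \eqref{eq:X} built from the head and the body of $\omega$. By Theorem~\ref{thm:sum}, this has probability at most $\eps+o(1)$.

Suppose now that the body has fewer than $n_0$ steps, and let $h=g_0+n_0$. Choose $h'$ such that $h+1$ consecutive bridges have total length at most $h'$ with probability at least $1-\eps$. Call $k$ \emph{exposed} if the first $k$ inserted bridges avoid the head, and some vertex of the head lies strictly deeper than the joint of $\omega^k$ and within distance $h+h'$ of it. At an exposed time, with conditional probability at least $\mu^{-h-h'}$, the next bridges go straight down and then sideways to this vertex. This takes at most $h+h'$ bridges, after which no time is exposed. So the expected number of exposed times is bounded. Finally, if $k>h$, if $\omega^k\in\CC$ satisfies the first condition, and if its last $h+1$ bridges have total length at most $h'$, then $k-h-1$ is exposed. This proves \eqref{eq:returns}.

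We conclude as in Kac's lemma on return times. Choose $\ell_0$ such that $k_0$ bridges have total length at most $\ell_0$ with probability at least $3/4$. Consider the tuples $(\omega,\beta_1,\dots,\beta_k)$ such that $\omega\in\CC$, $1\le k\le k_0$, the bridges have total length at most $\ell_0$, and at most $8\eps k_0$ of the paths $\omega^1,\dots,\omega^k$ are in $\CC$. By \eqref{eq:returns} and Markov's inequality, for each $\omega$ the sum of $\prod_l\mu^{-|\beta_l|}$ over these tuples is at least $k_0/2$.

For large $i$, each tuple gives a path $\omega^k\in\NN^{(i)}$, with witness $\omega$. Distinct tuples giving the same path have distinct values of $k$. In the one with the largest $k$, each of the others corresponds to a visit to $\CC$. So there are at most $8\eps k_0+1$ of them, and \eqref{eq:finite} gives
\[
\frac{k_0}2\,m_i(\CC)\le(8\eps k_0+1)\,C_* .
\]
We let $i\to\infty$, then $k_0\to\infty$, then $\eps\to0$.
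\end{proof}

\subsection{The ratio limit}\label{sec:end}

\begin{theorem}\label{thm:ratio}
$(i)$ If $\sup_n\Lambda_n<\infty$, then $c_{n+1}/c_n\to\mu$.

\noindent$(ii)$ If $D_n>0$ and $D_{n+1}/D_n\to1$, then for every $Q\ge1$,
\[
\limsup_{n}\Big|\frac{c_{n+1}}{c_n}-\mu\Big|\le C\limsup_n\P_n\big(d\notin[D_n/Q,\,QD_n]\big).
\]
\end{theorem}

\begin{proof}
Let $\kappa=0$ in case $(i)$, and let $\kappa$ be the $\limsup$ on the right hand side in case $(ii)$. With the notation of Section~\ref{sec:avg}, it is enough to prove that $|\theta-1|\le C\kappa$.

Let $\mathcal B$ be a finite set of irreducible bridges and $g_0$ their maximal length. Let $\mathcal G$ be the set of walks of $\TT$ which are not $g_0$-blocked. Lemma~\ref{lem:shallow} and Proposition~\ref{prop:blocked} give
\[
\limsup_i m_i(\TT\setminus\mathcal G)\le C\kappa .
\]
Take $\omega\in\mathcal G$ and $\beta\in\mathcal B$. The inserted bridge stays within $g_0$ of the joint, and the body moves by at most $g_0$. So $I_\beta\omega$ is self-avoiding, and the two conditions on abscissas ensure that it still satisfies $L<T<R$. Since $I_\beta\omega$ determines $(\beta,\omega)$,
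\[
t_n\ge\sum_{\beta\in\mathcal B}|\mathcal G\cap\WW_{n-|\beta|}| .
\]
Let $p_0$ and $p_1$ be the sums of $\mu^{-|\beta|}$ over the bridges of $\mathcal B$ of even and of odd length. Multiply the last inequality by $\mu^{-n}/(J_iu_{n_i})$ and sum over $|n-n_i|\le J_i$, first for $n-n_i$ even and then for $n-n_i$ odd. By Lemma~\ref{lem:quarter}, we obtain in the limit
\[
1\ge p_0+p_1\theta-C\kappa,\qquad\theta\ge p_0\theta+p_1-C\kappa .
\]
As $\mathcal B$ increases to the set of all irreducible bridges, $p_0+p_1\to1$ by \eqref{eq:kesten}. Moreover $p_1\ge1/\mu$, because of the one-step bridge. Hence $|\theta-1|\le C\kappa$.
\end{proof}

\appendix
\section{Nested convex sets}\label{app:convex}

\begin{lemma}\label{lem:convex}
Let $S\subset\Z^2$ be finite and $I\subset\{1,\dots,J\}$. For each $w\in S$, let $(K_j(w))_{j\in I}$ be an increasing family of centrally symmetric convex bodies containing the unit disc, such that $K_j(w)$ has circumradius in $[2^j,2^{j+1}]$. Then
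\[
F=\sum_{w\in S}\sum_{j\in I}\frac{\mathbf 1_{w+K_j(w)}}{|K_j(w)|}\qquad\text{satisfies}\qquad\|F\|_2^2\le CJ^2|S| .
\]
\end{lemma}

\begin{proof}
Let $\Theta(J)$ be the supremum of $\|F\|_2^2/|S|$ over all such families. Since $\|F\|_1\le J|S|$ and $\|F\|_\infty\le CJ4^J$, we have $\Theta(J)\le CJ^24^J$.

Let $\rho_j(w)\ge1$ be the inradius of $K_j(w)$. Let $\Psi$ be the sum over $(w,j)$ of $\rho_j(w)^{-2}$ times the indicator of the disc of centre $w$ and radius $25\rho_j(w)$. The average of a function $f\ge0$ on such a disc is at most $C$ times its Hardy--Littlewood maximal function at any point of the unit square centred at $w$. By duality and the maximal inequality,
\begin{equation}\label{eq:psi}
\|\Psi\|_2\le CJ|S|^{1/2}.
\end{equation}

Fix $w$ and $j$, and write $K=K_j(w)$ and $\rho=\rho_j(w)$. There is an orthonormal basis $(u,\nu)$ such that $K\subset\{|z\cdot\nu|\le\rho\}$. We have $|K|\ge\rho2^j$, and $32K$ contains the rectangle
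\[
\{|z\cdot\nu|\le\rho,\ |z\cdot u|\le2^{j+3}\}.
\]
We bound the sum, over $w'\in S$ and $j'\le j$, of
\[
f(w',j')=\frac{|(w+K)\cap(w'+K_{j'}(w'))|}{|K_{j'}(w')|}.
\]
Write $\delta=|(w'-w)\cdot\nu|$, $\rho_{j'}=\rho_{j'}(w')$ and $h_{j'}=\max\{z\cdot\nu:\ z\in K_{j'}(w')\}$. For $z$ uniform in $K_{j'}(w')$, the density of $z\cdot\nu$ is even and concave on $[-h_{j'},h_{j'}]$, hence at most $1/h_{j'}$. So $f\le2\rho/h_{j'}$. Also $f=0$ unless $|w'-w|\le2^{j+2}$ and $\delta\le h_{j'}+\rho$.

The points $w'$ with $\delta\le2\rho$ contribute at most $CJ\rho2^j$. For the others, only the indices with $h_{j'}\ge\delta/2$ contribute. Call $j'$ \emph{steep} if $h_{j'}\ge8\rho_{j'}$.

Let $j''$ be steep, and let $u''$ be the unit direction of a strip of half-width $\rho_{j''}$ containing $K_{j''}(w')$. Since $\rho_{j''}\le2^{j''-2}$, we have
\[
h_{j''}\ge\tfrac34\,2^{j''}|u''\cdot\nu|-\rho_{j''}.
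\]
As the sets are nested, every $j'\le j''-3$ satisfies
\[
h_{j'}\le2^{j'+1}|u''\cdot\nu|+\rho_{j''}\le h_{j''}/2 .
\]
So, for a given $w'$, the steep indices contribute at most $C\rho/\delta$. Summing over $w'$ gives again at most $CJ\rho2^j$.

If $j'$ is not steep, then $2\rho<\delta\le16\rho_{j'}$. The disc of centre $w'$ and radius $25\rho_{j'}$ then meets $w+32K$ in an area at least $\rho\rho_{j'}$, while $f\le2\rho/\rho_{j'}$. So these terms contribute at most $2\int_{w+32K}\Psi$.

Divide by $|K|$ and sum over $(w,j)$. If $\widetilde F$ is the function built from the sets $32K_j(w)$, we get
\[
\|F\|_2^2\le CJ^2|S|+C\int\widetilde F\,\Psi .
\]
The dilated sets form an admissible family with $J+5$ in place of $J$. By \eqref{eq:psi},
\[
\Theta(J)\le CJ^2+CJ\,\Theta(J+5)^{1/2}.
\]
Thus $\psi(J)=\max(1,\Theta(J)/J^2)$ satisfies $\psi(J)\le C\psi(J+5)^{1/2}$. Iterating, $\psi(J)\le C^2\psi(J+5k)^{2^{-k}}$, and the last factor tends to $1$ as $k\to\infty$ by the crude bound on $\Theta$.
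\end{proof}

\section{Two planar lemmas}

\begin{lemma}\label{lem:side}
Let $a\le b$, and let $\omega,\omega'$ be walks, with arbitrary starting points, which coincide on $[a,b]$. Assume that:
\begin{itemize}
\item each of them reaches its minimal abscissa at some time before $a$, and its maximal abscissa at some time after $b$;
\item $\omega$ stays in $\{y\le y_a\}$ before $a$ and in $\{y\le y_b\}$ after $b$;
\item $\omega'$ stays in $\{y\ge y_a\}$ before $a$ and in $\{y\ge y_b\}$ after $b$.
\end{itemize}
Then no vertex is visited both by $\omega$ after time $b$ and by $\omega'$ before time $a$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the curve which comes from the far west at height $y_a-\frac12$, climbs half a step to $\omega_a$, follows $\omega[a,b]$, climbs half a step, and leaves to the far east. For $p\notin\Gamma$, let $\iota_\Gamma(p)$ be the parity of the number of crossings of $\Gamma$ by a generic path from $p$ to the far north. This function is locally constant off $\Gamma$.

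Let $\ell<a$ be a time at which $\omega$ has minimal abscissa. Let $\Gamma'$ come horizontally from the far west to $\omega_\ell$, follow $\omega[\ell,a]$, and then continue as $\Gamma$. After time $b$, the walk $\omega$ avoids $\Gamma'$ and reaches its maximal abscissa. From that vertex, going half a step east and then north crosses $\Gamma'$ once. So $\iota_{\Gamma'}=1$ on this part of $\omega$.

A common vertex $p$ as in the statement has height in $[y_a,y_b]$. The curves $\Gamma$ and $\Gamma'$ differ only in $\{y\le y_a\}$, so $\iota_\Gamma(p)=1$. Now apply the same argument to $\omega'$, rotated by a half-turn and run backwards. It shows that a path from $p$ to the far south also crosses $\Gamma$ an odd number of times. This is impossible, because a path from north to south crosses $\Gamma$ an odd number of times.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\eta$ be a walk and let $z\notin\eta$ have one neighbour in $\eta$ and one outside $\eta$. Assume that no endpoint of $\eta$ lies in the $3\times3$ block centred at $z$. Then there is a unit square with corner $z$ whose boundary, added modulo $2$ to $\eta$, gives a walk through $z$ with the same endpoints. The length, and the number of crossings of each horizontal line of half-integer height, increase by $0$ or $2$.
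\end{lemma}

\begin{proof}
Let $p_1,\dots,p_4$ be the neighbours of $z$ in cyclic order, with $p_1\in\eta$. Let $q_i$ be the corner of the block between $p_i$ and $p_{i+1}$. The walk uses an edge from $p_1$ to a corner, which we may take to be $q_1$.

Suppose that $\eta$ uses $p_iq_i$. If $p_{i+1}\notin\eta$, or if $\eta$ uses $q_ip_{i+1}$, the square $zp_iq_ip_{i+1}$ works. Otherwise $p_{i+1}\in\eta$ is joined neither to $z$ nor to $q_i$, so $\eta$ uses $p_{i+1}q_{i+1}$ and we continue. The procedure stops, since some $p_i$ is not in $\eta$. The move either replaces one edge by three or flips a corner, which gives the last assertion.
\end{proof}

\end{document}
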